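\documentclass[11pt,a4paper,twoside]{article}

\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tm}{T^1M}
\newcommand{\tuc}{T^1\tilde M}
\newcommand{\fuc}{\tilde H^u}

\title{A direct proof of the unique ergodicity of the horocycle flow of a higher genus compact surface with no conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{0.5ex plus 0.5ex minus 0.2ex}
\maketitle

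\begin{abstract}
We give a short proof that every horocyclic flow of an orientable compact surface of higher genus without conjugate points is uniquely ergodic. Burniol Clotet proved this when the Green bundles are continuous, a hypothesis that we do not need. We show that the horocyclic arcs most stretched by the geodesic flow are shadowed by every orbit within a time proportional to their duration, and we conclude with Birkhoff's ergodic theorem.
\end{abstract}

\section{Introduction}

The horocyclic flow of a compact negatively curved surface preserves exactly one probability measure. This is a theorem of H.~Furstenberg in constant curvature \cite{Furstenberg73} and of B.~Marcus in variable curvature \cite{Marcus75}. After partial results in nonpositive curvature \cite{Burniol20,Burniol21}, S.~Burniol Clotet extended it to higher genus surfaces with no conjugate points and continuous Green bundles \cite[Theorem A]{Burniol22}. In this article we prove his theorem by an elementary argument, in which the Green bundles play no role.

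\begin{theoremalpha}\label{main}
Let $M$ be a connected orientable compact $C^\infty$ Riemannian surface of genus at least two without conjugate points. Then every horocyclic flow $h_s$ on $\tm$ has exactly one invariant Borel probability measure.
\end{theoremalpha}

The statement covers all continuous parametrizations of the horocycles. It also covers surfaces with discontinuous Green bundles, which exist by \cite{BallmannBrinBurns87}. To our knowledge it is new for them.

Marcus's proof, and its short version by Y.~Coud\`ene \cite{Coudene09}, use a parametrization of the horocycles that the geodesic flow expands at a constant rate. A strip of biasymptotic geodesics rules out such a parametrization. The proof in \cite{Burniol22} therefore takes place on the quotient of K.~Gelfert and R.~Ruggiero \cite{GelfertRuggiero23}, where the strips are collapsed. The parametrization is built there from the Patterson--Sullivan description of the measure of maximal entropy \cite{ClimenhagaKnieperWar21}. Then Coud\`ene's theorem is applied, and its conclusion is carried back to $\tm$ through transverse measures. This route has the merit of describing the invariant measure in terms of the Patterson--Sullivan measure, which ours does not do.

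We stay on $\tm$, keep the given parametrization, and construct no auxiliary measure. Among the images by the geodesic flow $g_t$ of the orbit segments $h_{[0,1]}(v)$, let $A_t$ be one of greatest duration, and let $T_t$ be this duration. Take any vector $z$. By minimality, a bounded piece of the orbit of $g_{-t}(z)$ passes close to $g_{-t}(A_t)$. By visibility, the image of this piece under $g_t$ passes close to the whole of $A_t$. Since no arc is stretched more than $A_t$, this image has duration $O(T_t)$. If $z$ is typical for an ergodic measure $\mu$, Birkhoff's theorem now forces the averages on $A_t$ to converge to $\mu$. But $A_t$ was chosen without reference to $\mu$, so there is only one ergodic measure. The external inputs are the visibility axiom, the basic properties of Busemann functions and P.~Eberlein's minimality theorem, all of which are also used in \cite{Burniol22}.

Two ideas are borrowed. The comparison of nearby horocyclic arcs after pushing them by the geodesic flow comes from \cite{Marcus75,BowenMarcus77,Coudene09}. Deducing unique ergodicity from the recurrence of long orbit segments in linear time is familiar for subshifts and Delone sets \cite{Durand00,LagariasPleasants03}, and the renormalization of the orbit of a typical point appears in a similar way in Masur's criterion \cite{Masur92}. What we add is a shadowing lemma that holds in the presence of strips, and the use of the most stretched arc in place of a uniformly expanded parametrization.

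Section \ref{geometry} collects the geometric background. In Section \ref{arcs} we prove the shadowing lemma and the recurrence of the arcs $A_t$. Section \ref{ergodicity} contains the proof of Theorem \ref{main}.

\section{Geometry of surfaces without conjugate points}\label{geometry}

From now on $M$ is as in Theorem \ref{main}. Let $\tilde M$ be its universal cover and $\Gamma$ the group of covering transformations. Two distinct points $x,y\in\tilde M$ lie on a unique geodesic, and this geodesic is minimizing. We write $V(x,y)$ for the unit vector at $x$ pointing to $y$, and $\angle_x(y,y')$ for the angle between $V(x,y)$ and $V(x,y')$. The footpoint of $v\in\tuc$ is $\pi(v)$, its geodesic is $c_v$, and $g_t(v)=\dot c_v(t)$.

The letter $d$ stands both for the distance of $\tilde M$ and for the Sasaki distance of the unit tangent bundles. Thus $\pi$ is $1$-Lipschitz, $d(v,g_t(v))\le|t|$, and the distance between two vectors with the same footpoint is at most their angle. Functions on $\tm$ are identified with $\Gamma$-invariant functions on $\tuc$.

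The first fact we need is the uniform visibility of $\tilde M$.

\begin{theorem}\label{visibility}\cite[Theorem 5.1]{Eberlein72}
For every $\varepsilon>0$ there is $R(\varepsilon)>0$ such that $\angle_x(y,y')\le\varepsilon$ whenever the geodesic segment from $y$ to $y'$ is at distance at least $R(\varepsilon)$ from $x$.
\end{theorem}

In particular, bounded sets look small from far away:
\begin{equation}\label{eq:far}
d(y,y')\le r\ \text{ and }\ d(x,y)\ge r+R(\varepsilon)\quad\Longrightarrow\quad \angle_x(y,y')\le\varepsilon .
\end{equation}

We work with unstable horocycles, the stable case being conjugate to this one by $v\mapsto -v$. Accordingly, we attach to $v\in\tuc$ the Busemann function of its negative ray,
$$
B_v(x)=\lim_{t\to+\infty}\big(d(x,c_v(-t))-t\big).
$$
It is $1$-Lipschitz, it vanishes at $\pi(v)$, and $B_{\gamma v}\circ\gamma=B_v$ for $\gamma\in\Gamma$.

\begin{proposition}\label{busemann}\cite{Eberlein77,Eschenburg77,Knieper86}
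\begin{enumerate}
\item Each $B_v$ is of class $C^1$, and $v\mapsto B_v$ is continuous for the topology of $C^1$ convergence on compact sets.
\item For $x\in\tilde M$, the gradient $\nabla B_v(x)$ is the unique unit vector $w$ at $x$ such that $d(c_w(-t),c_v(-t))$ is bounded for $t\ge0$.
\end{enumerate}
\end{proposition}

It follows from the second property that $\nabla B_v(\pi(v))=v$, that the gradient lines of $B_v$ are unit speed geodesics, and that $B_w=B_v-B_v(x)$ when $w=\nabla B_v(x)$. Together with \eqref{eq:far}, it also gives
\begin{equation}\label{eq:direction}
\lim_{t\to+\infty}V(x,c_v(-t))=-\nabla B_v(x).
\end{equation}

The unstable horocycle of $v$ is
$$
\fuc(v)=\{\nabla B_v(x)\mid B_v(x)=0\}.
$$
The map $\pi$ identifies it with the $C^1$ curve $B_v^{-1}(0)$. This curve is a line, because the gradient flow makes $\tilde M$ homeomorphic to $B_v^{-1}(0)\times\reals$. The geodesic flow $g_t$ maps $\fuc(v)$ homeomorphically onto $\fuc(g_t(v))$. The horocycles of $\tm$ are the projections of these curves.

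\begin{theorem}\label{minimality}\cite[Theorem 4.5]{Eberlein77}
Every horocycle is dense in $\tm$.
\end{theorem}

\begin{definition}
A \emph{horocyclic flow} is a continuous flow $h_s$ on $\tm$ whose orbits are the horocycles. The \emph{duration} of an arc $h_{[a,b]}(v)$ is $b-a$.
\end{definition}

We fix such a flow and use the same notation for its lift to $\tuc$, which commutes with $\Gamma$. The lift moves along the lines $\fuc(v)$ without fixed points, so $s\mapsto h_s(v)$ is a homeomorphism from $\reals$ onto $\fuc(v)$. The next lemma says that lifted orbits do not come back near themselves.

\begin{lemma}\label{proper}
If $v_n\to v$ and $h_{s_n}(v_n)\to w$ in $\tuc$, then $s_n$ converges to a number $s$ with $h_s(v)=w$. Consequently, for $v\in\tuc$ and $s\in\reals$:
\begin{enumerate}
\item for every $r>0$ there is $K$ such that $d(\pi(v),\pi(h_s(v)))\le r$ implies $|s|\le K$;
\item for every $\varepsilon>0$ there is $\delta>0$ such that $d(v,h_s(v))<\delta$ implies $|s|<\varepsilon$.
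\end{enumerate}
The constants $K$ and $\delta$ do not depend on $v$.
\end{lemma}

\begin{proof}
By Proposition \ref{busemann} we have $w\in\fuc(v)$, so $w=h_s(v)$ for some $s$. Replacing $v_n$ by $h_s(v_n)$ and $s_n$ by $s_n-s$, we may assume that $w=v$, and we must show that $s_n\to0$.

The point $\pi(v)$ has arbitrarily small closed neighborhoods $Q$, with coordinates $(p,q)\in[-1,1]^2$, such that $\partial_qB_v>0$ on $Q$, $B_v<0$ on $\{q=-1\}$ and $B_v>0$ on $\{q=1\}$. For large $n$ the function $B_{v_n}$ has the same three properties, so its zero set in $Q$ is the graph of a continuous function of $p$. This graph contains $\pi(v_n)$ and $\pi(h_{s_n}(v_n))$, hence it contains $\pi(h_\sigma(v_n))$ for all $\sigma$ between $0$ and $s_n$. If $s_n$ did not tend to $0$, some $\sigma\ne0$ would lie between $0$ and $s_n$ for infinitely many $n$. Then $\pi(h_\sigma(v))$ would belong to every such $Q$ and would equal $\pi(v)$, which is impossible.

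If 1 or 2 failed, we could move a sequence of counterexamples into a compact set by elements of $\Gamma$. A convergent subsequence would contradict what we have just proved.
\end{proof}

\section{A special family of arcs on the horocycles}\label{arcs}

\subsection{Shadowing under the geodesic flow}

The geodesics of two nearby vectors may diverge. We show that, at all large times, the first one is close to the image of a bounded piece of the horocycle of the second.

\begin{lemma}\label{shadowing}
There is an integer $K\ge1$ with the following property. For every $\eta>0$ there are $\delta>0$ and $t_0>0$ such that, if $u,u'\in\tuc$ satisfy $d(u,u')<\delta$ and $t\ge t_0$, then
$$
d(g_t(u),g_t(w))<\eta\quad\text{for some } w\in h_{[-K,K]}(u').
$$
\end{lemma}

\begin{proof}
Let $R=R(\pi/2)$, and let $K$ be an integer given by Lemma \ref{proper}.1 for $r=2R+2$. Put $\kappa=\min(1,\eta/3)$ and $t_0=R+R(\kappa)$. Write $B=B_u$, $B'=B_{u'}$ and $y=\pi(u)$. By Proposition \ref{busemann} and the compactness of $M$, there is $\delta\in(0,1)$ such that $d(u,u')<\delta$ implies
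\begin{equation}\label{eq:close}
|B'-B|\le\kappa\ \text{ on the ball of radius $R$ around $y$},\qquad \angle(u,\nabla B'(y))\le\kappa .
\end{equation}
Let $t\ge t_0$, $x=c_u(t)$ and $t'=B'(x)$. We take for $w$ the vector of $\fuc(u')$ whose geodesic goes through $x$, namely $w=g_{-t'}(\nabla B'(x))$. Then $B_w=B'$, $B'(c_w(s))=s$ for all $s$, and $x=c_w(t')$.

By \eqref{eq:direction}, as $s\to-\infty$ the angle $\angle_y(x,c_w(s))$ tends to $\angle(u,-\nabla B'(y))$, which is at least $\pi-\kappa>\pi/2$. Theorem \ref{visibility} therefore provides a point
$$
y'=c_w(s'),\qquad s'\le t',\qquad d(y,y')<R .
$$
We draw three conclusions from this.

First, $d(\pi(w),y')=|s'|=|B'(y')|\le d(y',\pi(u'))\le R+1$. Hence $d(\pi(w),\pi(u'))\le2R+2$, and $w\in h_{[-K,K]}(u')$.

Second, $B(x)=B(y)+d(x,y)$ and $B'(x)=B'(y')+d(x,y')$. Since both functions are $1$-Lipschitz,
$$
B'(y')-B(y')\le B'(x)-B(x)\le B'(y)-B(y).
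$$
The middle term is $t'-t$, so \eqref{eq:close} gives $|t'-t|\le\kappa$.

Third, $g_t(u)=-V(x,y)$ and $g_{t'}(w)=-V(x,y')$. As $d(x,y)=t\ge R+R(\kappa)$, these two vectors make an angle at most $\kappa$ by \eqref{eq:far}. Therefore
\[
d(g_t(u),g_t(w))\le d(g_t(u),g_{t'}(w))+|t'-t|\le2\kappa<\eta.\qedhere
\]
\end{proof}

\subsection{The most stretched arcs}

Let $t\ge0$. For $v\in\tuc$, the set $g_t(h_{[0,1]}(v))$ is an arc of the horocycle of $g_t(v)$. Its duration is a $\Gamma$-invariant function of $v$, which is continuous by Lemma \ref{proper}. Let $T_t$ be the maximum of this function, and choose a vector $v_t$ where it is attained. We set
$$
A_t=g_t(h_{[0,1]}(v_t))=h_{[0,T_t]}(a_t),
$$
where $a_t$ is the initial point of the arc. Cutting an orbit segment into pieces of duration one, we obtain for every integer $N\ge1$ and every $w\in\tuc$
\begin{equation}\label{eq:stretch}
g_t(h_{[-N,N]}(w))\subset h_{[-NT_t,NT_t]}(g_t(w)).
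\end{equation}

\begin{lemma}\label{growth}
We have $T_t\to+\infty$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Take $\delta$ as in Lemma \ref{shadowing} for $\eta=1$, and two distinct vectors $u,u'$ with the same footpoint and $d(u,u')<\delta$. By that lemma and \eqref{eq:stretch}, for large $t$ the vector $g_t(u)$ is within distance $1$ of $h_{[-KT_t,KT_t]}(g_t(u'))$. If $T_t$ were bounded along a sequence $t_n\to+\infty$, then $d(c_u(t_n),c_{u'}(t_n))$ would be bounded too, by the compactness of $M$. Then \eqref{eq:far} would give $\angle(u,u')=0$, a contradiction.
\end{proof}

We can now show that every orbit shadows $A_t$ within a time proportional to $T_t$.

\begin{proposition}\label{recurrence}
For every $\eta>0$ there are $N\ge1$ and $t_0>0$ with the following property. For all $t\ge t_0$ and all $z\in\tuc$, there is $\gamma\in\Gamma$ such that each vector of $\gamma A_t$ is at distance less than $\eta$ from $h_{[-NT_t,NT_t]}(z)$.
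\end{proposition}

\begin{proof}
Let $K$, $\delta$ and $t_0$ be given by Lemma \ref{shadowing}. Choose $\delta'>0$ such that $d(v,v')<\delta'$ implies $d(h_s(v),h_s(v'))<\delta$ for all $s\in[0,1]$. By Theorem \ref{minimality}, the translates $h_s(U)$ of a nonempty open set $U\subset\tm$ cover $\tm$, and finitely many of them suffice. Applying this to a finite cover by small balls, we find an integer $L$ such that every arc $h_{[-L,L]}(w)$ of $\tm$ meets every open ball of radius $\delta'$. Put $N=L+1+K$.

Given $t\ge t_0$ and $z\in\tuc$, let $w=g_{-t}(z)$. There are $r\in[-L,L]$ and $\gamma\in\Gamma$ with $d(\gamma v_t,h_r(w))<\delta'$. For each $s\in[0,1]$ we may apply Lemma \ref{shadowing} to $u=h_s(\gamma v_t)$ and $u'=h_{r+s}(w)$. It shows that each vector of $\gamma A_t$ is at distance less than $\eta$ from $g_t(h_{[-N,N]}(w))$. By \eqref{eq:stretch}, this arc is contained in $h_{[-NT_t,NT_t]}(z)$.
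\end{proof}

\section{Unique ergodicity of the horocyclic flow on $\tm$}\label{ergodicity}

The shadowing in Proposition \ref{recurrence} need not respect the time of the flow. The following remark shows that this is harmless for integrals.

\begin{lemma}\label{integrals}
Let $F$ be a continuous function on $\tm$ and let $\varepsilon>0$. There is $\eta>0$ such that, for all $u,w\in\tuc$ and $\sigma\in\reals$ with $d(u,w)<\eta$ and $d(h_1(u),h_\sigma(w))<\eta$,
$$
\left|\int_0^1F(h_s(u))\,\dd s-\int_0^\sigma F(h_s(w))\,\dd s\right|\le\varepsilon .
$$
\end{lemma}

\begin{proof}
By uniform continuity, when $\eta$ is small $h_s(u)$ is uniformly close to $h_s(w)$ for $s\in[0,1]$. Hence the integrals of $F$ over $[0,1]$ along the two orbits differ by at most $\varepsilon/2$. Moreover, $h_1(w)$ is close to $h_\sigma(w)$, since both are close to $h_1(u)$. By Lemma \ref{proper}.2, for $\eta$ small enough we have $|\sigma-1|\,\|F\|_\infty\le\varepsilon/2$.
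\end{proof}

\begin{proposition}\label{limit}
Let $\mu$ be an ergodic $h_s$-invariant probability measure on $\tm$. For every continuous function $f$ on $\tm$,
$$
\lim_{t\to+\infty}\frac1{T_t}\int_0^{T_t}f(h_s(a_t))\,\dd s=\int f\,\dd\mu .
$$
\end{proposition}

\begin{proof}
Let $F=f-\int f\,\dd\mu$. Birkhoff's theorem, applied in both directions of time, gives a vector $z\in\tuc$ such that $S(\sigma):=\int_0^\sigma F(h_s(z))\,\dd s$ is $o(|\sigma|)$ as $\sigma\to\pm\infty$. Therefore
\begin{equation}\label{eq:birkhoff}
\max_{|\sigma|\le T}|S(\sigma)|=o(T)\qquad\text{as }T\to+\infty .
\end{equation}
Fix $\varepsilon>0$. Take $\eta$ from Lemma \ref{integrals}, and then $N$ and $t_0$ from Proposition \ref{recurrence}. Let $t\ge t_0$ and $n=\lfloor T_t\rfloor$. There are $\gamma\in\Gamma$ and $\sigma_0,\dots,\sigma_n\in[-NT_t,NT_t]$ such that
$$
d(h_k(\gamma a_t),h_{\sigma_k}(z))<\eta\qquad\text{for }k=0,\dots,n .
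$$
For $k<n$, Lemma \ref{integrals} with $u=h_k(\gamma a_t)$, $w=h_{\sigma_k}(z)$ and $\sigma=\sigma_{k+1}-\sigma_k$ yields
$$
\left|\int_k^{k+1}F(h_s(a_t))\,\dd s-\big(S(\sigma_{k+1})-S(\sigma_k)\big)\right|\le\varepsilon .
$$
Summing over $k$ and adding the integral over $[n,T_t]$, we get
$$
\left|\int_0^{T_t}F(h_s(a_t))\,\dd s\right|\le2\max_{|\sigma|\le NT_t}|S(\sigma)|+\varepsilon T_t+\|F\|_\infty .
$$
Divide by $T_t$ and let $t\to+\infty$. Since $N$ does not depend on $t$, Lemma \ref{growth} and \eqref{eq:birkhoff} show that the upper limit of the left-hand side is at most $\varepsilon$. As $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The arcs $A_t$ do not depend on $\mu$, so by Proposition \ref{limit} all ergodic invariant probability measures coincide. The invariant probability measures of a continuous flow on a compact metric space form a nonempty compact convex set whose extreme points are the ergodic ones. This set is thus a single point.
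\end{proof}

\end{document}
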